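\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newenvironment{pf}[1][Proof]
      {\medskip\noindent{\bf #1.}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\title{Nonnegative $k$-sums by a single double count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon, Huang, and Sudakov proved that if $n\geq 33k^2$, then any $n$ real
numbers with nonnegative sum have at least $\binom{n-1}{k-1}$ nonnegative
$k$-sums. We give a self-contained proof of this theorem which takes less
than a page and works for $n\geq 8k^2$. If the largest number does not
provide enough nonnegative $k$-sums by itself, we lower it to the second
largest and add up the $k$-sums that use exactly one of the $2k$ largest
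numbers. The same count also gives short proofs of the two Hilton-Milner
type results of Alon, Huang, and Sudakov.
\end{abstract}

\section{Introduction}
\label{section_introduction}

Suppose that the real numbers $x_1,\ldots,x_n$ add up to a nonnegative
total. A \emph{$k$-sum} is the sum of the numbers indexed by a $k$-element
subset of $[n]=\{1,\ldots,n\}$. How few of the $\binom{n}{k}$ $k$-sums can
be nonnegative? If one number equals $n-1$ and all the others equal $-1$,
then a $k$-sum is nonnegative exactly when it uses the first number, and
there are $\binom{n-1}{k-1}$ such sums. Their index sets form a star, the
extremal family of the Erd\H{o}s-Ko-Rado theorem \cite{ekr}. Manickam and
Mikl\'os \cite{mm} and Manickam and Singhi \cite{ms} predicted that nothing
does better, unless $n$ is a small multiple of $k$.

\begin{conj}\label{mms}
If $n\geq 4k$, then any $n$ real numbers with nonnegative sum have at least
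$\binom{n-1}{k-1}$ nonnegative $k$-sums.
\end{conj}

For a long time the known results for general $k$ required $n$ to be
divisible by $k$, or at least exponential in $k$ \cite{bm,mm,ms,tyomkyn}.
Alon, Huang, and Sudakov \cite{ahs} reached the range $n\geq 33k^2$ by
combining the divisible case with fractional matchings, linear programming
duality, and a small deviation inequality of Feige \cite{feige}. Frankl
\cite{frankl} found a short proof for the cubic range $n\geq 3k^3/2$.
Chowdhury, Sarkis, and Shahriari \cite{css,css2} simplified the quadratic
result and extended it to $n\geq 8k^2$. They use an eigenvector of the
Bose-Mesner matrices and a sequence of counting lemmas to show that, in a
counterexample, many $k$-sums using the largest number are nonnegative. A
separate averaging argument handles the sums which avoid that number.
Pokrovskiy \cite{pokrovskiy} obtained the linear range $n\geq 10^{46}k$.
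Very recently, proofs of the whole conjecture were given in preprints by Fan
and Chen \cite{fc}, by Iarovikova, Kupavskii, and Tian \cite{ikt}, and by
Wen and Lv \cite{wl}. All three rely on spectral estimates in the Johnson
scheme together with several moment inequalities for a random $k$-sum.

In this paper we show that the quadratic range needs none of these tools,
not even the divisible case. We prove the following statement, which
contains the main theorem of \cite{ahs}. The statement itself is that of
\cite{css}, and our contribution is the proof.

\begin{thm}\label{mainthm}
Let $n$ and $k$ be positive integers with $n\geq 8k^2$. Any $n$ real numbers
with nonnegative sum have at least $\binom{n-1}{k-1}$ nonnegative $k$-sums.
If equality holds, then the nonnegative $k$-sums are precisely those using
the largest number.
\end{thm}

Two ideas in the proof come from earlier work. As in \cite{ahs}, we begin by
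setting aside a negative $k$-sum which uses the largest number. As in
\cite{css}, we bound the number of nonnegative sums in a family by dividing
their total by an upper bound on a single sum. That paper also considers the
sums using exactly one of the $k$ largest numbers. The new step is to make
the two largest numbers equal and to work with the $2k$ largest. This
doubles the resulting bound, so the sums with and without the largest number
no longer have to be estimated separately.

Our count also applies to the two stability results of \cite{ahs}. Following
that paper, we call $x_i$ \emph{large} if every $k$-sum using it is
nonnegative, and \emph{$(1-\delta)$-moderately large} if it appears in at
least $(1-\delta)\binom{n-1}{k-1}$ nonnegative $k$-sums.

\begin{thm}\label{hm}
Let $k\geq2$ and $n\geq 24k^2$. If $n$ real numbers have nonnegative sum and
none of them is large, then they have at least
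$\binom{n-1}{k-1}+\binom{n-k-1}{k-1}-1$ nonnegative $k$-sums.
\end{thm}

This tight bound was obtained in \cite{ahs} for $n>500k^2$, and by Wen and
Lv \cite{wl} for $k\geq4$ and $n\geq100k$. The next theorem appears in
\cite{ahs} for sufficiently large $n$, with a different constant.

\begin{thm}\label{moderate}
Let $k\geq2$, $0<\delta<1$ and $n\geq 12k^2/\delta$. If $n$ real numbers
have nonnegative sum and none of them is $(1-\delta)$-moderately large, then
they have at least $\frac{\delta}{18k}\binom{n}{k}$ nonnegative $k$-sums.
\end{thm}

Section \ref{main} contains the complete proof of Theorem \ref{mainthm}. We
derive Theorems \ref{hm} and \ref{moderate} in Section \ref{hi-mi}, and
close with some remarks on the limits of the method.

\section{Nonnegative $k$-sums and double counting}
\label{main}

For a set $S$ of indices, we write $x(S)=\sum_{i\in S}x_i$, and call $S$
negative or nonnegative according to the sign of $x(S)$. The following lemma
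says that if the maximum of a long sequence with positive sum is attained
$t$ times, then there are almost as many nonnegative $k$-sums as in $t$
stars. In this section we need only $t=2$.

\begin{lemma}\label{count}
Let $t\geq1$ and $\ell\geq k\geq2$ be integers. Suppose that
$x_1\geq\cdots\geq x_{tk+\ell}$ have positive sum and that
$x_1=\cdots=x_t$. Then the number $N$ of their nonnegative $k$-sums
satisfies
$$
N\ \geq\ t\left[\binom{\ell}{k-1}-tk\binom{\ell-1}{k-2}\right]
\ =\ t\Big(1-\frac{tk(k-1)}{\ell}\Big)\binom{\ell}{k-1}.
$$
\end{lemma}

\begin{pf}
Let $H$ consist of the first $tk$ indices and $L$ of the last $\ell$, and
put $h=x(H)$. Since the total is positive and $H$ carries the largest
numbers, $h>0$ and $x(L)>-h$. Let $\mathcal F$ be the family of all sets
with one element in $H$ and $k-1$ elements in $L$.

Split $H$ into $t$ sets of size $k$, each containing one of the indices
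$1,\ldots,t$. One of these sets, say $A$, has $x(A)\leq h/t$. Every
$S\in\mathcal F$ satisfies $x(S)\leq x(A)\leq h/t$, because $A$ contains a
maximum term and its other $k-1$ terms are at least as large as every term
in $L$. Each index in $H$ lies in $\binom{\ell}{k-1}$ members of
$\mathcal F$, and each index in $L$ lies in $tk\binom{\ell-1}{k-2}$ members.
Therefore
$$
N\cdot\frac{h}{t}\ \geq\ \sum_{S\in\mathcal F}x(S)
\ =\ \binom{\ell}{k-1}h+tk\binom{\ell-1}{k-2}x(L)
\ \geq\ \left[\binom{\ell}{k-1}-tk\binom{\ell-1}{k-2}\right]h,
$$
and we divide by $h/t$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{mainthm}]
Order the numbers so that $x_1\geq\cdots\geq x_n$. If the sum of $x_1$ and
the $k-1$ smallest numbers is nonnegative, as it always is for $k=1$, then
all $\binom{n-1}{k-1}$ $k$-sums using $x_1$ are nonnegative, and both
assertions follow. Otherwise $k\geq 2$ and the remaining numbers satisfy
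$x_2+\cdots+x_{n-k+1}>0$. In particular $x_2>0$. We show that in this case
there are more than $\binom{n-1}{k-1}$ nonnegative $k$-sums.

Delete the $k-1$ smallest numbers and lower $x_1$ to $x_2$. This creates no
new nonnegative $k$-sum, and leaves the sequence
$x_2,x_2,x_3,\ldots,x_{n-k+1}$, whose sum is positive. Apply Lemma
\ref{count} to it with $t=2$ and $\ell=n-3k+1$. Since $n\geq 8k^2$, we have
$\ell\geq\ell-k+2\geq 8k(k-1)$. Hence there are at least
$2(1-\frac14)\binom{\ell}{k-1}=\frac32\binom{\ell}{k-1}$ nonnegative
$k$-sums. This is more than $\binom{n-1}{k-1}$, because
$$
\binom{n-1}{k-1}\Big/\binom{\ell}{k-1}
=\prod_{i=0}^{k-2}\Big(1+\frac{3k-2}{\ell-i}\Big)
\leq\Big(1+\frac{3}{8(k-1)}\Big)^{k-1}<e^{3/8}<\frac32 .
$$
\end{pf}

\section{Hilton-Milner type results}
\label{hi-mi}

We now use Lemma \ref{count} with larger values of $t$. Throughout this
section $k\geq2$, the numbers $x_1\geq\cdots\geq x_n$ have nonnegative sum,
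and $N$ is the number of their nonnegative $k$-sums. We write
$$
B=\binom{n-1}{k-1},\qquad
D=\binom{n-2}{k-2}=\frac{k-1}{n-1}B\leq\frac{k}{n}B .
$$

\begin{lemma}\label{stars}
Let $t\geq2$. If some negative set $T$ of size at most $(t-1)k$ contains
$1,\ldots,t-1$, then
$$
N\geq t\Big(1-\frac{(3t-1)k^2}{n}\Big)B .
$$
\end{lemma}

\begin{pf}
We may assume that $n>(3t-1)k^2$. Put $m=n-(t-1)(k-1)$. The complement of
$T$ is a subset of $\{t,\ldots,n\}$ with positive sum and with at least
$n-(t-1)k=m-t+1$ elements. The average of $x_t,\ldots,x_m$ is at least the
average over this complement, so it is positive, and so is $x_t$.

Delete $x_{m+1},\ldots,x_n$ and lower $x_1,\ldots,x_{t-1}$ to $x_t$. As
before, no nonnegative $k$-sum is created and the new sequence has positive
sum. We apply Lemma \ref{count} with $\ell=m-tk\geq n-(2t-1)k\geq k$. Each
point of an $(n-1)$-element set lies in $D$ of its $(k-1)$-subsets, so
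$\binom{\ell}{k-1}\geq B-(n-1-\ell)D\geq B-(2t-1)kD$. Also
$\binom{\ell-1}{k-2}\leq D$. Thus $N\geq t\,[B-(3t-1)kD]$, and it remains to
use $D\leq kB/n$.
\end{pf}

For the exact bound in Theorem \ref{hm} we need one classical result, due to
Hilton and Milner \cite{hilton-milner}. Its role is played in \cite{ahs} by
the Erd\H{o}s-Ko-Rado and Kruskal-Katona theorems, and the intersection
property to which we apply it was already observed there.

\begin{lemma}[Hilton and Milner]\label{cross}
Let $r\geq 1$ and $v\geq2r$, and let $\mathcal F_1,\mathcal F_2$ be nonempty
families of $r$-subsets of a $v$-element set. If every member of
$\mathcal F_1$ meets every member of $\mathcal F_2$, then
$|\mathcal F_1|+|\mathcal F_2|\leq\binom{v}{r}-\binom{v-r}{r}+1$.
\end{lemma}

\begin{pf}[Proof of Theorem \ref{hm}]
If some negative set of size at most $2k$ contains both $1$ and $2$, then
Lemma \ref{stars} with $t=3$ gives $N\geq3(1-8k^2/n)B\geq2B$, which is
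enough. So assume that there is no such set.

For $i=1,2$, let $\mathcal F_i$ be the family of $(k-1)$-sets
$U\subseteq\{3,\ldots,n\}$ with $x_i+x(U)<0$. By our assumption, exactly
$|\mathcal F_1|+|\mathcal F_2|$ negative $k$-sets meet $\{1,2\}$. The family
$\mathcal F_1$ is nonempty since $x_1$ is not large, and
$\mathcal F_1\subseteq\mathcal F_2$ since $x_2\leq x_1$. If
$U_1\in\mathcal F_1$ and $U_2\in\mathcal F_2$ were disjoint, then
$\{1,2\}\cup U_1\cup U_2$ would be a negative set of size $2k$, contrary to
our assumption. Hence Lemma \ref{cross} applies with $v=n-2$ and $r=k-1$. As
$B+\binom{n-2}{k-1}$ sets of size $k$ meet $\{1,2\}$, we conclude that
$$
N\geq B+\binom{n-2}{k-1}-|\mathcal F_1|-|\mathcal F_2|
\geq B+\binom{n-k-1}{k-1}-1 .
$$
\end{pf}

\begin{pf}[Proof of Theorem \ref{moderate}]
Put $t=\lfloor\delta n/(6k^2)\rfloor$. Since $\delta n/(6k^2)\geq2$, we have
$t\geq2$ and $t\geq\delta n/(9k^2)$. By hypothesis, more than $\delta B$
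negative $k$-sets contain $1$. On the other hand, a set of at most $tk$
indices other than $1$ meets at most $tkD\leq tk^2B/n<\delta B$ of the
$k$-sets containing $1$. We can therefore choose, one at a time, pairwise
disjoint $(k-1)$-sets $U_1,\ldots,U_{t-1}\subseteq\{t,\ldots,n\}$ with
$x_1+x(U_j)<0$ for every $j$.

Since $x_j\leq x_1$, the set $\{1,\ldots,t-1\}\cup U_1\cup\cdots\cup U_{t-1}$
is negative, and its size is $(t-1)k$. As $(3t-1)k^2/n\leq1/2$, Lemma
\ref{stars} gives
$$
N\geq\frac{t}{2}B\geq\frac{\delta n}{18k^2}\binom{n-1}{k-1}
=\frac{\delta}{18k}\binom{n}{k}.
$$
\end{pf}

\section{Concluding remarks}
\label{concluding}

\begin{itemize}
\item The factor $2$ gained in Section \ref{main} is the correct one. For
fixed $k$ and $n\to\infty$, the argument there gives
$(2-o(1))\binom{n-1}{k-1}$ nonnegative $k$-sums whenever $x_1$ is not large.
The examples in \cite{ahs} attaining equality in Theorem \ref{hm} have
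asymptotically this many.

\item Our count does not go below the quadratic range. It never yields more
than $2\binom{n-3k+1}{k-1}$ sums in the proof of Theorem \ref{mainthm}, and
this is $o\big(\binom{n-1}{k-1}\big)$ when $n=o(k^2)$. In that regime a
typical $k$-set contains many of the $2k$ largest numbers. It would be
interesting to know whether a count allowing several of them gives an
equally short proof of Conjecture \ref{mms} for $n\geq Ck$ with some
constant $C$.
\end{itemize}

\end{document}
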